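\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{The threshold for Kahn's conjecture on random matchings}
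\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahn conjectured in 1995 that a uniformly random matching of an $n$-vertex $d$-regular linear $k$-uniform hypergraph misses each vertex with probability $(1+o(1))d^{-1/k}$. Lee disproved this for $k\ge3$ and asked whether it holds when $d$ is polynomial in $n$. We determine the exact range of the conjecture: it is true whenever $n=o(d^{3-2/k})$, and for every $c>0$ it has counterexamples with $n\le cd^{3-2/k}$. The proof replaces the uniform measure by the solution of a variational problem whose optimality condition is a concentration inequality.

The method has two further consequences.
\begin{enumerate}[(i)]
\item \emph{Counting.} For polynomial degree, we find the logarithm of the number of matchings up to an error $O(n(\log d)^{3/2}/d)$. The best previous error was $o(nd^{-1/k})$.
\item \emph{Fluctuations.} For $n=o(d^{2-1/k})$, we prove the variance formula conjectured by Kahn and Kim, together with a central limit theorem. This covers every Latin square and every Steiner system with blocks of fixed size covering each pair once.
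\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hypergraph is \emph{linear} if no two of its edges share two vertices. Let $H$ be an $n$-vertex $d$-regular linear $k$-uniform hypergraph. For an activity $\lambda>0$, put
\[
 Z_H(\lambda)=\sum_M\lambda^{|M|},
\]
where $M$ runs over all matchings of $H$. The \emph{Gibbs measure} $\mu$ gives $M$ probability $\lambda^{|M|}/Z_H(\lambda)$, and we write $U$ for the set of vertices that $M$ leaves uncovered. When $\lambda=1$, the measure is uniform, and $p_H(v)=\Prob(v\in U)$ is called the \emph{vacancy probability} of $v$.

Kahn~\cite{Kahn95,Kahn97} conjectured that $p_H(v)=(1+o(1))d^{-1/k}$ at every vertex as $d\to\infty$. We show that the conjecture has a threshold in the order of $H$, and we locate it.

\begin{theorem}[The threshold]\label{thm:main}
Fix $k\ge3$.
\begin{enumerate}[(a)]
\item If $H$ is an $n$-vertex $d$-regular linear $k$-uniform hypergraph with $n=o(d^{3-2/k})$, then $p_H(v)=(1+o(1))d^{-1/k}$ uniformly over $v\in V(H)$.
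\item For every $c>0$ there is $\eta>0$ such that, for infinitely many $d$, some $d$-regular linear $k$-uniform hypergraph $H$ with at most $cd^{3-2/k}$ vertices has $d$ vertices with $p_H(v)\ge(1+\eta)d^{-1/k}$ and $d$ vertices with $p_H(v)\le(1-\eta)d^{-1/k}$.
\end{enumerate}
\end{theorem}

For triple systems the threshold is $n=d^{7/3}$. Part (a) assumes no symmetry, expansion or girth.

\head{Earlier work on Kahn's conjecture.}
Kahn and Kim~\cite{KK} proved the conjecture for graphs of any order. They also found the variance of $|M|$ for graphs, and conjectured that $\Var|M|=(1+o(1))n/(k^2d^{1/k})$ for all $k$. Lee~\cite{Lee} disproved Kahn's conjecture for every $k\ge3$ by iterating an unstable recursion, which produces hypergraphs of very large order. He conjectured that polynomial degree and small codegrees restore the formula. In~\cite{LeeStats} he refuted this with nonlinear examples, and proved that the formula holds on average over the vertices of a regular linear hypergraph with $d\ge n^\eps$. His results give the formula at individual vertices only when there is enough symmetry.

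For linear hypergraphs with $d\ge n^\eps$, both the pointwise formula and the variance formula are posed as open problems in~\cite[Section~9]{LeeStats}. Theorem~\ref{thm:main} answers the first: the formula holds for all such hypergraphs if $\eps>k/(3k-2)$, and fails for some if $\eps\le k/(3k-2)$. With no relation between $n$ and $d$, Gupta~\cite{Gupta} bounded the average vacancy probability by $O(\log\log d/\log d)$.

\head{Earlier counting results.}
The leading term of $\log Z_H(1)$ is due to Asratian and Kuzjurin~\cite{AK}, and Bennett and Frieze~\cite{BF} reduced the error to $o(n)$ under a codegree assumption. The sharpest previous estimate is that of Lee~\cite[Theorem~1.1]{LeeStats}: for $d\ge n^\eps$ and fixed $\lambda$,
\begin{equation}\label{eq:lee}
 \log Z_H(\lambda)=\frac nk\bigl(\log(\lambda d)-k+1\bigr)+(1+o(1))n(\lambda d)^{-1/k}.
\end{equation}
From this he deduced $\Var|U|=o(n^2d^{-2/k})$ and large-deviation estimates for $|U|$.

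\subsection{Independence, counting and fluctuations}

Let $x\in(0,1)$ be the solution of
\begin{equation}\label{eq:x}
 x+\lambda dx^k=1.
\end{equation}
For fixed $\lambda$, we have $x=(1+o(1))(\lambda d)^{-1/k}$. In the next three theorems, $k\ge3$ is fixed, $H$ is an $n$-vertex $d$-regular linear $k$-uniform hypergraph, and $d\to\infty$. The estimates are uniform for $\lambda$ in a fixed compact interval $I\subset(0,\infty)$. The first theorem contains Theorem~\ref{thm:main}(a).

\begin{theorem}[Asymptotic independence]\label{thm:indep}
If $n=o(d^{3-2/k})$, then $\Prob(A\subseteq U)=(1+o(1))x^{|A|}$ uniformly over vertex sets $A$ of bounded size. Consequently, for fixed $j$, any $j$ disjoint edges all belong to $M$ with probability $(1+o(1))d^{-j}$.
\end{theorem}

\begin{theorem}[Counting]\label{thm:count}
If $d\ge n^\eps$ for a fixed $\eps>0$, then $\E|U|=nx+O(n\sqrt{\log d}/d)$ and
\[
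 \log Z_H(\lambda)=-n\log x-\frac{k-1}{k}\,n(1-x)+O\Bigl(\frac{n(\log d)^{3/2}}{d}\Bigr).
\]
\end{theorem}

Expanding in powers of $(\lambda d)^{-1/k}$ gives $k-1$ correction terms that exceed the error. The first of them is the correction in~\eqref{eq:lee}.

\begin{theorem}[Fluctuations]\label{thm:clt}
If $n=o(d^{2-1/k})$, then $\Var|U|=(1+o(1))nx$, and $(|U|-nx)/\sqrt{nx}$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

Since $|U|=n-k|M|$, the case $\lambda=1$ is the Kahn--Kim variance formula in this range.

\subsection{Proof overview}

We begin with a heuristic for the exponent. A vector on $V(H)$ that sums to zero on every edge gives a conservation law for $U$. There are $O(n/d)$ independent such vectors, and each can shift the expected number of uncovered vertices in its support by a constant. These shifts can be combined and carried to a single set of $O(d)$ vertices, where their total effect is at most of order $\sqrt{n/d}$. Such a set should contain about $dx$ uncovered vertices, and the two quantities meet at $n=d^3x^2$. Section~\ref{sec:construction} realizes this with a chain of layers. The chain uses the amplification by a factor $k-1$ per layer that drives Lee's counterexample~\cite{Lee}. A stability assumption of a related kind appears in Keevash's work on random greedy matchings~\cite{Keevash}.

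The difficulty in Theorem~\ref{thm:indep} is to get started. The correlation equations can be solved very accurately once vacancies are known to be nearly independent. However, we have no a priori bound at a given vertex, and in larger hypergraphs none is true.

In Section~\ref{sec:selection} we therefore change the measure. We maximize a convex function of the marginals minus the relative entropy to $\mu$. The maximizer is again a Gibbs measure, with unknown weights. Its optimality forces every linear statistic to concentrate and bounds the probability that any given set is uncovered. The inequality obtained is a form of entropic independence~\cite{AJKPV}, and the selection is analogous to passing to a maximal link in the sunflower argument of~\cite{ALWZ}.

Section~\ref{sec:indep} shows that the selected measure has nearly independent vacancies. We reveal a random set of uncovered vertices, as in the correlation rounding of~\cite{Montanari,RT}. We then show that every possible deviation has a short description, by the sampling idea of Katz and Trevisan~\cite{KT}; compare the low-complexity method of Chatterjee and Dembo~\cite{CD}. Section~\ref{sec:correlations} sharpens this to the true order of the correlations. In Section~\ref{sec:proofs}, an orthogonality relation shows that the selected marginals are close to the predicted ones. A second application of the selection then returns us to $\mu$.

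\section{Applications}\label{sec:applications}

The proofs of the following statements are in Section~\ref{subsec:appproofs}. A \emph{partial transversal} of a Latin square is a set of cells that lie in distinct rows and columns and carry distinct symbols.

\begin{corollary}[Latin squares]\label{cor:latin}
Every Latin square of order $N$ has
\[
 (N/e^2)^N\exp\Bigl(3N^{2/3}-\tfrac12N^{1/3}+O\bigl((\log N)^{3/2}\bigr)\Bigr)
\]
partial transversals. A uniformly chosen partial transversal $T$ misses each row, column and symbol with probability $(1+o(1))N^{-1/3}$. Moreover, as $N\to\infty$,
\[
 \frac{N-|T|-N^{2/3}+\frac13N^{1/3}}{N^{1/3}/\sqrt3}\longrightarrow\mathcal N(0,1)
\]
in distribution, along any sequence of Latin squares.
\end{corollary}

The statement about individual rows, columns and symbols was known for group multiplication tables~\cite{LeeStats}.

\begin{corollary}[Designs and triangle packings]\label{cor:designs}
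\begin{enumerate}[(i)]
\item For fixed $k\ge3$, Kahn's conjecture and the Kahn--Kim variance formula hold for all systems of $k$-element blocks in which each pair of points lies in exactly one block.
\item Let $G$ be an $N$-vertex graph in which every edge lies in exactly $d$ triangles, where $d/N^{6/7}\to\infty$. A uniformly chosen family of edge-disjoint triangles misses each edge of $G$ with probability $(1+o(1))d^{-1/3}$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge3$ and constants $K,\Lambda$. From now on, $H=(V,E)$ is a $d$-regular linear $k$-uniform hypergraph with $n\le d^K$ vertices, $d$ is large, and $1/(2kd)\le\lambda\le\Lambda$ unless stated otherwise. The letters $c,C$ denote positive constants that depend only on fixed parameters. By~\eqref{eq:x},
\[
 x\ge cd^{-1/k}\qquad\text{and}\qquad 1-x\ge c.
\]
An event holds \emph{with overwhelming probability} if it fails with probability at most $\exp(-d^c)$. We use the inequalities of Chernoff, Hoeffding and Bernstein in their standard forms~\cite{BLM}.

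We write $A+v$ and $A-v$ for adding and removing a vertex. The sets $e-v$ with $v\in e\in E$ are the \emph{petals} at $v$. They are pairwise disjoint, by linearity. For $\alpha\in\mathbb R^V$, let $\alpha(A)=\sum_{v\in A}\alpha_v$.

\subsection{Weighted matchings}

Let $\calI$ consist of the edges of $H$ and the singletons $\{v\}$, which we abbreviate to $v$. We regard a matching as the partition of $V$ into its edges and its uncovered singletons. Let $\one_i$ indicate that $i\in\calI$ is a part. A law $\nu$ on matchings has \emph{marginals} $q_i(\nu)=\E_\nu\one_i$.

A vector $q\in[0,1]^{\calI}$ is \emph{feasible} if $\sum_{i\ni v}q_i=1$ for every $v$. Vectors of marginals are feasible, and so is
\[
 \bar q_v=x,\qquad \bar q_e=(1-x)/d.
\]
Any two feasible vectors $q,r$ satisfy
\begin{equation}\label{eq:orth}
 \sum_{i\in\calI}(q_i-r_i)\,\alpha(i)=0\qquad\text{for all }\alpha\in\mathbb R^V.
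\end{equation}

Given positive weights $(w_i)_{i\in\calI}$, the weight of a matching is the product of the weights of its parts. Let $Z_w(H)$ be the total weight of all matchings. Normalizing gives the \emph{Gibbs measure with weights $w$}. By~\eqref{eq:x}, the weights $w=\bar q$ give $\mu$. For $A\subseteq V$, put $\phi_A=Z_w(H-A)/Z_w(H)$. Then
\[
 \Prob(A\subseteq U)=\phi_A\prod_{v\in A}w_v,\qquad q_i=w_i\phi_i .
\]
Splitting according to the part that contains $v\notin A$ gives
\begin{equation}\label{eq:rec}
 \phi_A=w_v\phi_{A+v}+\sum_{e\ni v,\ e\cap A=\varnothing}w_e\phi_{A\cup e}.
\end{equation}

Write $\KL(\nu\|\nu')$ for relative entropy. The Gibbs variational principle says that the maximum over $\nu$ of $\E_\nu f-\KL(\nu\|\mu)$ is $\log\E_\mu e^f$, and that it is attained only at $\nu\propto e^f\mu$.

\subsection{Products over disjoint sets}

For $1\le l\le j$, let $\mathcal A_l$ be a family of pairwise disjoint nonempty sets of size at most $k$, and let
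\[
 \xi_l=f_l(\varnothing)+\sum_{A\in\mathcal A_l}f_l(A).
\]
Write $[\prod_l\xi_l]_T$ for the sum of $\prod_lf_l(A_l)$ over all choices $A_l\in\mathcal A_l\cup\{\varnothing\}$ that are disjoint from each other and from $T$.

\begin{lemma}\label{lem:disjoint}
Let $j$ and $|T|$ be bounded, and let $0<\beta\le1\le D$. Suppose that for every $l$,
\[
 |\xi_l|\le D\beta,\qquad \sum_{A\in\mathcal A_l}|f_l(A)|\le D,\qquad \max_{A\in\mathcal A_l}|f_l(A)|\le D\beta^2.
\]
Then $[\prod_l\xi_l]_T=O((D\beta)^j)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
Deleting the sets that meet $T$ changes each $\xi_l$ by $O(D\beta^2)$, so we may assume $T=\varnothing$. Write the indicator of disjointness as $\prod_{l<l'}(1-\one_{A_l\cap A_{l'}\ne\varnothing})$ and expand it as a sum over graphs on $\{1,\dots,j\}$. Each term factors over the components of its graph. An isolated vertex $l$ contributes $\xi_l$. A set of size at most $k$ meets at most $k$ members of each family. Summing along a spanning tree, a component with $t\ge2$ vertices therefore contributes at most $D(kD\beta^2)^{t-1}=O((D\beta)^t)$.
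\end{proof}

\section{Selecting a Gibbs measure}\label{sec:selection}

Fix a feasible \emph{reference vector} $r$ with $r_i\asymp\bar q_i$ for all $i$, and fix $\gamma\in(0,1)$. We take $r=\bar q$ except in Section~\ref{sec:construction}, and $\gamma=1/2$ except in Section~\ref{subsec:clt}. Define convex functions $g,\psi$ on $[0,\infty)$ by $g(1)=\psi(1)=0$ and
\[
 g'(t)=2\gamma\,\frac{t-1}{t+1},\qquad \psi'(t)=\log\max\{1,t/8\}.
\]
Then $|g'|\le2$, $g''(t)=4\gamma/(t+1)^2$ and $g(t)\asymp(t-1)^2/(t+1)$. For a law $\nu$, set
\[
 \calK(\nu)=\sum_{i\in\calI}r_i\,g\bigl(q_i(\nu)/r_i\bigr),\qquad
 \calC(\nu)=\sum_{v\in V}r_v\,\psi\bigl(q_v(\nu)/r_v\bigr).
\]
For $s\in\{0,1\}$, let $\nu_s$ be any maximizer of
\[
 \mathcal J_s(\nu)=\calC(\nu)+s\calK(\nu)-\KL(\nu\|\mu).
\]
The quantity that we ultimately need to bound is
\[
 \calE=\calK(\nu_1).
\]
To treat the two measures together, put $\calE_0=\calE$ and $\calE_1=0$.

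\begin{lemma}[The selected measures]\label{lem:select}
Let $s\in\{0,1\}$, $q=q(\nu_s)$ and $t_i=q_i/r_i$. Then $\nu_s$ is the Gibbs measure with weights
\begin{equation}\label{eq:weights}
 w_e=\bar q_e\,e^{sg'(t_e)},\qquad w_v=x\max\{1,t_v/8\}\,e^{sg'(t_v)}.
\end{equation}
It has the following properties.
\begin{enumerate}[(i)]
\item We have $w_e\asymp1/d$ and $w_v\asymp x+q_v$. Moreover, $\phi_A\le C^{|A|}$ for every $A\subseteq V$.
\item If $s=0$, then $\calK(\nu)\le\KL(\nu\|\nu_0)+\calE$ for every law $\nu$.
\item Let $b\in\mathbb R^V$, $t\ge1$ and $u=(t+\calE_s)/x$. With probability at least $1-2e^{-t}$,
\[
 \Bigl|\sum_vb_v(\one_v/w_v-\phi_v)\Bigr|\le C\bigl(\|b\|_2\sqrt u+\|b\|_\infty u\bigr).
\]
\item If $s=1$, then for every random variable $f$ and every $b\in\mathbb R^{\calI}$,
\[
 \sum_i\frac{\Cov(\one_i,f)^2}{q_i+\bar q_i}\le C\Var f,\qquad
 \Var\Bigl(\sum_ib_i\one_i\Bigr)\le C\sum_ib_i^2(q_i+\bar q_i).
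\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
View $F=\calC+s\calK=\sum_iF_i(q_i)$ as a convex function of the marginals, and let $\theta_i=F_i'(q_i)$. A convex function lies above its tangent plane, so $\nu_s$ also maximizes $\sum_i\theta_iq_i(\nu)-\KL(\nu\|\mu)$. The variational principle shows that $\nu_s$ has weights $\bar q_ie^{\theta_i}$, which is~\eqref{eq:weights}. The first two assertions of (i) follow.

For a law $\nu$ with marginals $q'$, put $\mathcal B_i=F_i(q_i')-F_i(q_i)-\theta_i(q_i'-q_i)\ge0$. Since $\nu_s$ is an exponential tilt of $\mu$,
\[
 \KL(\nu\|\nu_s)=\KL(\nu\|\mu)-\KL(\nu_s\|\mu)-\sum_i\theta_i(q_i'-q_i).
\]
Equivalently,
\begin{equation}\label{eq:bregman}
 \KL(\nu\|\nu_s)=\sum_i\mathcal B_i+\bigl(\mathcal J_s(\nu_s)-\mathcal J_s(\nu)\bigr),
\end{equation}
where every term on the right is nonnegative. We will often take $\nu$ to be $\nu_s$ conditioned on an event of probability $p$, in which case the left side is $\log(1/p)$.

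Condition on $A\subseteq U$. For $v\in A$ we have $q_v'=1$. Since $xe^{F_v'(p)}\ge cp$ and $w_v\ge cq_v$,
\[
 \mathcal B_v=\int_{q_v}^1\bigl(F_v'(p)-\theta_v\bigr)\,dp\ge\int_{q_v}^1\log\frac{cp}{w_v}\,dp\ge\log\frac1{w_v}-C.
\]
Hence $\Prob(A\subseteq U)\le\prod_{v\in A}(Cw_v)$, which completes (i).

For (ii), note that
\[
 \mathcal J_0(\nu)+\calK(\nu)\le\mathcal J_1(\nu_1)=\mathcal J_0(\nu_1)+\calE\le\mathcal J_0(\nu_0)+\calE,
\]
and apply~\eqref{eq:bregman}.

For (iii), let $D_v=|\sqrt{q_v'+x}-\sqrt{q_v+x}|$. We claim that
\begin{equation}\label{eq:hell}
 \sum_vD_v^2\le C\bigl(\KL(\nu\|\nu_s)+\calE_s\bigr).
\end{equation}
If $s=1$, then $F_v''(p)\ge c/(p+x)$ for almost every $p$, so $\mathcal B_v\ge cD_v^2$. If $s=0$, then the triangle inequality through $r$ gives $\sum_vD_v^2\le C(\calK(\nu)+\calK(\nu_0))$, and we apply (ii) to both terms. This proves~\eqref{eq:hell}. Also,
\[
 |q_v'-q_v|/w_v\le\bigl(2D_v\sqrt{q_v+x}+D_v^2\bigr)/w_v\le C\bigl(D_v/\sqrt x+D_v^2/x\bigr).
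\]
By Cauchy--Schwarz, the conditional mean of the sum in (iii), given any event of probability at least $e^{-t}$, satisfies the bound in (iii). Applying this to the two tail events proves (iii).

For (iv), we have $q_e=w_e\phi_e\le C/d$ by (i). Thus $F_i''\ge c/(q_i+\bar q_i)$ near $q_i$ for every $i$. Apply~\eqref{eq:bregman} to $\nu=(1+\eta(f-\E f))\nu_1$ and let $\eta\to0$. The terms of order $\eta^2$ give the first inequality. The second follows from the first with $f=\sum_ib_i\one_i$, by applying Cauchy--Schwarz to $\Var f=\sum_ib_i\Cov(\one_i,f)$.
\end{proof}

\section{Independence under the selected measures}\label{sec:indep}

Fix $s\in\{0,1\}$ and sample from $\nu_s$. Let $\rho=c_0d^{-1/k}$, where $c_0$ is small enough that $w_v\ge3\rho$ for all $v$. Independently for each $v\in U$, color $v$ red with probability $\rho/w_v$, blue with the same probability, and otherwise leave it uncolored. Let $R$ and $B$ be the red and blue sets. Then $\Prob(A\subseteq B)=\rho^{|A|}\phi_A$.

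For $S\subseteq V$ and $f\in\mathbb R^V$, define
\[
 X_v(S)=w_v+\rho^{1-k}\sum_{e\ni v,\ e-v\subseteq S}w_e,\qquad
 \Psi_v(f)=\Bigl(w_v+\sum_{e\ni v}w_e\prod_{u\in e-v}f_u\Bigr)^{-1}.
\]
A petal contained in $S$ contributes $\Theta(\rho)$ to $X_v(S)$, and $X_v(S)\le Cd$ always holds. Put $a=1/(5k^2)$.

\begin{lemma}[Near independence]\label{lem:indep}
Suppose that $\calE_s=o(dx)$, and let $\delta=d^{-a}+(\calE_s/(dx))^{1/3}$. The following hold under $\nu_s$.
\begin{enumerate}[(i)]
\item For every $v$, we have $\phi_v\asymp1$ and $\phi_v=\Psi_v(\phi)+O(\delta)$, where $\phi=(\phi_u)_{u\in V}$.
\item With overwhelming probability, $X_v(B)=1/\phi_v+O(\delta)$ for every $v$.
\item For every set $A$ of bounded size, $\phi_A=\prod_{v\in A}\phi_v+O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Conditional on $R$, the matching has the Gibbs measure on $H-R$ with vertex weights $w_v-\rho$ and edge weights $w_e$. Let $\phi^R_A$ denote its ratios of partition functions, so that $\Prob(A\subseteq B\mid R)=\rho^{|A|}\phi^R_A$ when $A\cap R=\varnothing$. Put $\varphi_v=1/X_v(R)$.

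\begin{claim}\label{clm:typical}
With overwhelming probability, $R$ is \emph{typical} in the following sense: $\varphi_v\asymp1$ and $\varphi_v=\Psi_v(\varphi)+O(\delta)$ for all $v$, and $\phi_v^R=\varphi_v+O(\delta)$ for all $v\notin R$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:typical}]
By Lemma~\ref{lem:select}(i), $\Prob(A\subseteq R\cup B)\le(C\rho)^{|A|}$ for every $A$. So the probability that $R\cup B$ contains $j$ petals at $v$ is at most $\binom dj(C\rho)^{(k-1)j}\le(C'/(\rho j))^j$. With overwhelming probability, it therefore contains at most $C/\rho$ petals at each vertex. In the same way, it contains at most $Cd\rho$ neighbors of each vertex.

Given $R\cup B$, the colors are independent and uniform. Thus $X_v(R)-X_v(B)$ is a sum of at most $C/\rho$ independent symmetric terms of size $O(\rho)$. As $\delta^2/\rho\ge d^c$, Hoeffding's inequality shows that, with overwhelming probability,
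\begin{equation}\label{eq:RB}
 |X_v(R)-X_v(B)|\le\delta\quad\text{for all }v.
\end{equation}
By Markov's inequality, with overwhelming probability $R$ is such that all these events hold with overwhelming conditional probability. Fix such an $R$. In particular, $X_v(R)\le C$ for all $v$.

Let $|A|\le k$ and $v\notin A$, with $A+v$ disjoint from $R$. The recursion~\eqref{eq:rec} in $H-R$ reads
\begin{equation}\label{eq:post}
 \phi^R_A/\phi^R_{A+v}=\E\bigl[X_v(B\setminus A)\mid R,\ A+v\subseteq B\bigr]-\rho.
\end{equation}
The right side is at most $Cd$. By induction on $|A|$, the event $A+v\subseteq B$ has conditional probability at least $d^{-C}$, so~\eqref{eq:RB} still holds with overwhelming probability after conditioning on it. Also $X_v(B\setminus A)=X_v(B)+O(\rho)$. Therefore
\begin{equation}\label{eq:ratio}
 \phi^R_A/\phi^R_{A+v}=X_v(R)+O(\delta).
\end{equation}
This shows that $\phi^R_A\ge c$ whenever $|A|\le k$ and $A\cap R=\varnothing$. Next, for every $v\in V$,
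\begin{equation}\label{eq:field}
 X_v(R)=\E[X_v(B)\mid R]+O(\delta)=w_v+\sum_{e\ni v,\ (e-v)\cap R=\varnothing}w_e\phi^R_{e-v}+O(\delta).
\end{equation}
Only $O(d\rho)$ petals at $v$ meet $R$, so $X_v(R)\ge c$. Hence $\varphi_v\asymp1$, and~\eqref{eq:ratio} gives $\phi^R_A=\prod_{u\in A}\varphi_u+O(\delta)$. Substituting this into~\eqref{eq:field} proves the claim.
\end{proof}

We have $\phi_v=\E[\one_{v\notin R}\,\phi^R_v]$, $\phi_v^R\le1/\rho$ and $\Prob(v\in R)=O(\rho)$. Consequently,
\begin{equation}\label{eq:meanphi}
 \phi_v=\E\varphi_v+O(\delta),\qquad \phi_v\asymp1.
\end{equation}
It remains to show that $\varphi$ is concentrated. We first test it against a fixed set.

\begin{claim}\label{clm:test}
There is a constant $C_1$ such that, for each $W\subseteq V$ with $|W|\ge\delta d/2$,
\[
 \Prob\Bigl(R\text{ is typical and }\Bigl|\sum_{v\in W}(\varphi_v-\phi_v)\Bigr|>C_1\delta|W|\Bigr)\le\exp(-c\delta^2\rho|W|).
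\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:test}]
Let $t=\delta^2\rho|W|$, and note that $t\ge\sqrt d$ and $\calE_s\le\delta^3dx\le2\delta^2x|W|$. Apply Lemma~\ref{lem:select}(iii) with $b$ the indicator of $W$, and then Chernoff's inequality to the coloring. Except with probability $e^{-ct}$, both $|B\cap W|/\rho$ and $|R\cap W|/\rho$ equal $\sum_{v\in W}\phi_v+O(\delta|W|)$.

By Markov's inequality, outside an event of probability $e^{-ct}/(\delta\rho)\le e^{-ct/2}$, the conditional probability given $R$ that this fails is at most $\delta\rho$. In that case $|R\cap W|=O(\rho|W|)$. Since $|B\cap W|\le|W|$, we also have
\[
 \sum_{v\in W\setminus R}\phi_v^R=\E\bigl[\,|B\cap W|/\rho\mid R\,\bigr]=\sum_{v\in W}\phi_v+O(\delta|W|).
\]
For typical $R$, the left side is $\sum_{v\in W}\varphi_v+O(\delta|W|)$.
\end{proof}

Let $C_2$ be a large constant and $j_1=\lceil K/a\rceil+1$. For $0\le j\le j_1$, set $\delta_j=C_2^j\delta$ and $S_j=\{v:|\varphi_v-\phi_v|>\delta_j\}$.

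\begin{claim}\label{clm:few}
With overwhelming probability, $|S_{j_1}|\le\delta d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:few}]
Suppose that $R$ is typical and $|S_{j_1}|>\delta d$. The sets $S_j$ decrease and $n\le d^K$, so some $j<j_1$ satisfies $|S_j|\le d^a|S_{j+1}|$.

We describe $\varphi$ approximately by a small sample of $S_j$. Let $T$ contain each vertex of $S_j$ independently with probability $\pi=d^{-1/k-4a}$. For $u\in T$, let $b_u$ be $\varphi_u-\phi_u$ rounded to a multiple of $1/d$. Set $f_u=\phi_u+b_u/\pi$ for $u\in T$, and $f_u=\phi_u$ otherwise. Then $\E_Tf_u=\varphi_u+O(\delta_j)$, $\E_T|f_u|\le C$ and $|f_u|\le C/\pi$.

The petals at $v$ are disjoint. Hence $1/\Psi_v(f)-w_v$ is a sum of $d$ independent terms, each of size $O(1/(d\pi^{k-1}))$ and of mean absolute value $O(1/d)$. Moreover, $\delta^2d\pi^{k-1}\ge d^{1/k-4ak}=d^{1/(5k)}$. By the inequalities of Bernstein and Markov, there is a choice of $T$ such that
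\[
 |T|\le2\pi|S_j|,\qquad \Psi_v(f)=\varphi_v+O(\delta_j)\quad\text{for all }v.
\]
The implicit constant here does not depend on $C_2$.

Let $W^\pm=\{v:\pm(\Psi_v(f)-\phi_v)>\delta_{j+1}/2\}$. If $C_2$ is large enough, then $S_{j+1}\subseteq W^+\cup W^-$, and $\pm(\varphi_v-\phi_v)>C_1\delta$ on $W^\pm$. One of these sets, say $W$, has size $m\ge|S_{j+1}|/2\ge\delta d/2$, and the event in Claim~\ref{clm:test} occurs for it.

The set $W$ is determined by $j$, a sign, the set $T$ and the values $(b_u)_{u\in T}$, where $|T|\le4\pi d^am$. So it belongs to a deterministic family of at most $\exp(C\pi d^am\log d)$ sets of size $m$. Since $\pi d^a\log d=o(\delta^2\rho)$, a union bound over these families and over $m$ proves the claim.
\end{proof}

Each vertex of $S_{j_1}$ lies in at most one petal at $v$. With overwhelming probability, therefore, $\varphi_v=\Psi_v(\varphi)+O(\delta)=\Psi_v(\phi)+O(\delta)$ for all $v$. Together with~\eqref{eq:meanphi}, this gives (i) and shows that $\varphi_v=\phi_v+O(\delta)$. Then~\eqref{eq:RB} gives (ii).

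Finally, \eqref{eq:rec} says that $\phi_A/\phi_{A+v}=\E[X_v(B\setminus A)\mid A+v\subseteq B]$. As after~\eqref{eq:post}, the conditioning event has probability at least $d^{-C}$ when $|A|$ is bounded. By (ii) the ratio is $1/\phi_v+O(\delta)$, and (iii) follows.
\end{proof}

\section{Sharp correlation estimates}\label{sec:correlations}

In this section the measure is $\nu_1$. Since $\calE_1=0$, Lemma~\ref{lem:indep} applies with $\delta=d^{-a}$. In particular, $q_e\asymp1/d$ and $q_v\ge cx$. Put
\[
 \sigma=(dx)^{-1/2},\qquad \eps=\sigma^3+1/d.
\]
For $T\subseteq V$, define
\[
 m(T)=\sum_{A\subseteq T}(-1)^{|T\setminus A|}\frac{\phi_A}{\prod_{v\in A}\phi_v},
 \qquad\text{so that}\qquad
 \frac{\phi_A}{\prod_{v\in A}\phi_v}=\sum_{T\subseteq A}m(T).
\]
Then $m(T)=\E\prod_{v\in T}y_v$, where $y_v=\one_v/q_v-1$. The same identity holds for the \emph{blue variables} $\one_{v\in B}/(\rho\phi_v)-1$. We have $m(\varnothing)=1$ and $m(\{v\})=0$. By Lemma~\ref{lem:indep}(iii), $m(T)=O(\delta)$ for nonempty $T$ of bounded size.

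Let $\omega_e=w_e\prod_{u\in e}\phi_u\asymp1/d$. Define two symmetric $V\times V$ matrices with zero diagonal. The first has entries $\Sigma_{uv}=m(\{u,v\})$. The second has $P_{uv}=\omega_e$ if an edge $e$ contains $u$ and $v$, and $P_{uv}=0$ otherwise. Put
\[
 L_v=\sum_uP_{vu}y_u,\qquad \Gamma_v=(P\Sigma)_{vv},\qquad h_i=\log\frac{\phi_i}{\prod_{v\in i}\phi_v}\quad(i\in\calI).
\]
Note that $h_v=0$ for every vertex $v$.

\begin{lemma}[Correlations]\label{lem:corr}
The following hold uniformly.
\begin{enumerate}[(i)]
\item $\Sigma_{uv}=O(\sigma^2)$, and $m(T)=O(\eps)$ for $3\le|T|\le k+1$. Hence $h_e=\frac12\sum_{u,v\in e}\Sigma_{uv}+O(\eps)$ for every edge $e$.
\item Entrywise, $\Sigma+P\Sigma=\operatorname{diag}(\Gamma)+O(\eps)$. Also, $\Gamma_v=O(\sigma^2)$.
\item The operator norm of $\Sigma$ is $O(1/x)$, and $\Var L_v=O(\sigma^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
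Let $T$ have bounded size and let $A\subseteq T$. Classify the matchings of $H-A$ by the parts that cover $T\setminus A$. Only $O(1)$ edges contain two vertices of $T$, and the matchings that use one of them contribute $O(1/d)$ to $\phi_A$. Thus
\[
 \phi_A=\sum\Bigl(\prod_{v\in T\setminus A}w_{i_v}\Bigr)\phi_{T\cup\bigcup_vi_v}+O(1/d),
\]
where the sum is over pairwise disjoint parts $i_v\in\calI$, for $v\in T\setminus A$, with $i_v\cap T=\{v\}$. Substituting into the definition of $m(T)$ gives
\begin{equation}\label{eq:hier}
 m(T)=(-1)^{|T|}\,\E\biggl(\prod_{v\in T}(1+y_v)\,\Bigl[\prod_{v\in T}\xi_v\Bigr]_T\biggr)+O(1/d),
\end{equation}
where
\[
 \xi_v=q_v-1+\sum_{e\ni v}\omega_e\prod_{u\in e-v}(1+y_u),
\]
and the bracket is taken with respect to the petals at each $v$. The expression inside the expectation is multilinear in the $y_u$. So~\eqref{eq:hier} also holds for the blue variables.

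\head{Large sets.}
With the blue variables, $\xi_v=\phi_vX_v(B)-1$, and each petal term is nonnegative and $O(\rho)=O(\delta^2)$. By Lemma~\ref{lem:indep}(ii), with overwhelming probability Lemma~\ref{lem:disjoint} applies with $\beta=\delta$ and $D=O(1)$. All variables are polynomially bounded, and $\prod_{v\in T}(1+y_v)$ is nonnegative with mean $O(1)$. Hence $m(T)=O(\delta^{|T|}+1/d)$.

Let $j_0=5k^2$, and let $M_j$ be the maximum of $|m(T)|$ over $j\le|T|\le kj_0$. We have shown that $M_{j_0}=O(1/d)$.

\head{Small sets.}
Now use the original variables, and let $|T|=j$ with $2\le j<j_0$. Write $\xi_v=\chi_v+L_v+N_v$, where $\chi_v$ is constant and $N_v$ collects the monomials of degree at least two. Since $q$ is feasible and $q_e=\omega_e\sum_{A\subseteq e}m(A)$,
\begin{equation}\label{eq:chi}
 \chi_v=q_v-1+\sum_{e\ni v}\omega_e=O(M_2).
\end{equation}
Choices of petals that meet each other or $T$ have total $\omega$-weight $O(1/d)$. At a cost of $O(1/d)$, we may therefore expand $\prod_v(1+y_v)(\chi_v+L_v+N_v)$ in~\eqref{eq:hier}, keeping exactly those monomials whose vertices are distinct and in which the factors $L_v,N_v$ avoid $T$. There are three kinds of terms.

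First, consider a term with a factor $\chi_v$. If it has degree zero, then it has $j\ge2$ such factors. If it has degree one, then its mean is zero. Otherwise its mean involves a moment of size at most $M_2$. These terms contribute $O(M_2^2)$.

Second, a term with no factor $\chi_v$, other than $\prod_vL_v$, has degree between $j+1$ and $kj$. These terms contribute $O(M_{j+1})$.

The remaining term is $\E[\prod_{v\in T}L_v]_T$, where the bracket is now taken with respect to single vertices. By Lemma~\ref{lem:select}(iii), $\Prob(|L_v|>Ct\sigma)\le2e^{-t}$ for all $t\ge1$. Also, $|P_{vu}y_u|\le C\sigma^2$, and $\sum_u|P_{vu}y_u|\le C+|L_v|$ because $y_u\ge-1$. Apply Lemma~\ref{lem:disjoint} with $\beta=\sigma$ and $D=C(1+\max_{v\in T}|L_v|/\sigma)$. Since $\E D^j=O(1)$, this term is $O(\sigma^j)$.

Altogether,
\[
 M_j\le C\bigl(\sigma^j+M_{j+1}+M_2^2+1/d\bigr)\qquad(2\le j<j_0).
\]
Descending induction gives $M_3\le C(\eps+M_2^2)$ and $M_2\le C(\sigma^2+M_2^2)$. We know that $M_2=O(\delta)=o(1)$, so $M_2=O(\sigma^2)$ and $M_3=O(\eps)$. This proves (i).

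For (ii), let $u\ne v$. Divide~\eqref{eq:rec} with $A=\{u\}$ by $\phi_u$, and subtract~\eqref{eq:rec} with $A=\varnothing$. The result is
\[
 0=q_v\Sigma_{uv}+\sum_{e\ni v,\ u\notin e}\omega_e\sum_{\varnothing\ne A\subseteq e}m(A+u)+O(1/d)
 =(1+\chi_v)\Sigma_{uv}+(P\Sigma)_{vu}+O(\eps).
\]
By~\eqref{eq:chi}, this gives (ii) off the diagonal. On the diagonal, (ii) is the definition of $\Gamma$.

Finally, Lemma~\ref{lem:select}(iv) gives $\Var\sum_vb_vy_v\le C\|b\|_2^2/x$. The matrix $\Sigma$ is the covariance matrix of $y$ with its diagonal removed, so (iii) follows.
\end{proof}

The bound $h_e=O(\sigma^2)$ is attained in general, and on its own it would only reach $n=o(d^{3-3/k})$. However, a term of the form $\alpha(e)$ is invisible to~\eqref{eq:orth}. The next lemma shows that most of $h_e$ has this form.

\begin{lemma}\label{lem:gauge}
We have $\displaystyle\frac1d\sum_{e\in E}\Bigl(h_e-\frac12\Gamma(e)\Bigr)^2=O\Bigl(\frac n{d^2x}\Bigr)$.
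\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Write $\Sigma(e,w)=\sum_{u\in e}\Sigma_{uw}$. Parts (i) and (ii) of Lemma~\ref{lem:corr} give
\[
 2h_e-\Gamma(e)=-\sum_{v\in e}\sum_wP_{vw}\Sigma(e,w)+O(\eps).
\]
For $w'\notin e$,
\[
 \frac{\Cov(\one_e,y_{w'})}{q_e}=\frac{\phi_{e+w'}}{\phi_e\phi_{w'}}-1
 =\frac{\sum_{A\subseteq e}m(A+w')}{\sum_{A\subseteq e}m(A)}=\Sigma(e,w')+O(\eps),
\]
while for $w'\in e$ the left side is $-1$. The entries of $P$ are $O(1/d)$. So Lemma~\ref{lem:corr}(ii) shows that $\Sigma(e,w)=-\Cov(\one_e,L_w)/q_e+O(\eps)$ for $w\notin e$. The vertices $w\in e$ contribute $O(1/d)$ to the double sum above. Since $\sum_wP_{vw}^2=O(1/d)$, Cauchy--Schwarz yields
\[
 \bigl(2h_e-\Gamma(e)\bigr)^2\le\frac Cd\sum_w\frac{\Cov(\one_e,L_w)^2}{q_e^2}+C\eps^2.
\]
Multiply by $q_e\asymp1/d$, sum over $e$, and apply Lemma~\ref{lem:select}(iv) with $f=L_w$. The total is at most
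\[
 \frac Cd\sum_w\Var L_w+Cn\eps^2=O(n\sigma^2/d),
\]
where $\eps^2=O(\sigma^2/d)$ because $dx^2\ge c$.
\end{proof}

\section{Matching statistics}\label{sec:proofs}

\subsection{Returning to the original measure}

\begin{lemma}\label{lem:energy}
Let $h$ be as in Section~\ref{sec:correlations}, let $\alpha\in\mathbb R^V$, and put $\zeta_i=h_i-\log(r_i/\bar q_i)-\alpha(i)$ for $i\in\calI$. If $\max_{v\in V}|\zeta_v|=o(1)$, then $\calE\le C\sum_{i\in\calI}\bar q_i\zeta_i^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Work with $\nu_1$. By~\eqref{eq:weights}, $\log\phi_i=\log(r_i/\bar q_i)+u_i$, where
\[
 u_e=\log t_e-g'(t_e),\qquad u_v=\log\min\{t_v,8\}-g'(t_v).
\]
We have $|\log t|\ge2|t-1|/(t+1)$, $\gamma<1$ and $\log8>2$. Hence $(t_i-1)u_i\ge c\,g(t_i)$ for every $i$.

On the other hand, $u_i=\zeta_i+\sum_{v\in i}(\alpha_v+\log\phi_v)$. By~\eqref{eq:orth} and Cauchy--Schwarz,
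\[
 c\,\calE\le\sum_i(q_i-r_i)u_i=\sum_i(q_i-r_i)\zeta_i\le C\calE^{1/2}\Bigl(\sum_i(q_i+r_i)\zeta_i^2\Bigr)^{1/2}.
\]
Since $q_e\le Cr_e$ and $q_v\le Cr_v(1+g(t_v))$, it follows that $\calE\le C\sum_i\bar q_i\zeta_i^2+o(\calE)$.
\end{proof}

For $r=\bar q$, take $\alpha=\Gamma/2$. Then $\zeta_v=O(\sigma^2)$, so the vertices contribute $O(nx\sigma^4)$. The edges are covered by Lemma~\ref{lem:gauge}. We obtain the central estimate
\begin{equation}\label{eq:central}
 \calE=O\Bigl(\frac n{d^2x}\Bigr)\qquad\text{when }r=\bar q.
\end{equation}

\begin{proposition}\label{prop:transfer}
Let $\lambda\in I$. Suppose that $\prod_{v\in e}r_v=(1+o(1))x^k$ uniformly over $e\in E$, and that $\calE=o(dx)$. Then $\nu_0=\mu$, and $\mu(A\subseteq U)=(1+o(1))\prod_{v\in A}r_v$ uniformly over sets $A$ of bounded size.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Work with $\nu_0$, and let $\delta=o(1)$ be as in Lemma~\ref{lem:indep}. By Lemma~\ref{lem:select}(ii), $\calK(\nu_0)\le\calE\le\delta^3dx$. So all but $O(\delta d)$ vertices $u$ satisfy $|t_u-1|\le\delta$, and for these $\phi_u=r_u/x+O(\delta)$. Since $w_e=(1-x)/d$ and $x=o(1)$, Lemma~\ref{lem:indep}(i) gives
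\begin{equation}\label{eq:final}
 1/\phi_v=w_v+x/r_v+o(1)\qquad\text{for every }v.
\end{equation}
In particular, $\phi_v\le(1+o(1))r_v/x$. If $t_v>8$, then~\eqref{eq:weights} would give $\phi_v=8r_v/x$, which is impossible. Thus $w=\bar q$ and $\nu_0=\mu$. Now~\eqref{eq:final} gives $\phi_v=(1+o(1))r_v/x$, and Lemma~\ref{lem:indep}(iii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:indep} and~\ref{thm:main}(a)]
Take $r=\bar q$. If $n=o(d^{3-2/k})$, then $n=o(d^3x^2)$, so~\eqref{eq:central} gives $\calE=o(dx)$. Now apply Proposition~\ref{prop:transfer}. For disjoint edges $e_1,\dots,e_j$, the probability that all belong to $M$ is $\lambda^j\Prob(e_1\cup\dots\cup e_j\subseteq U)$, and $\lambda x^k=(1+o(1))/d$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $r=\bar q$ and $1/(2kd)\le\lambda\le\Lambda=\max I$. We have $\psi(t)\le Cg(t)\log d$ for $t\le1/x$. Hence
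\[
 \calK(\mu)\le\mathcal J_1(\mu)\le\mathcal J_1(\nu_1)\le\calC(\nu_1)+\calK(\nu_1)\le C\calE\log d.
\]
Since $|t-1|\le C(\sqrt{g(t)}+g(t))$, Cauchy--Schwarz and~\eqref{eq:central} give
\begin{equation}\label{eq:mean}
 \bigl|\E_\mu|U|-nx\bigr|\le C\bigl(\sqrt{nx\,\calK(\mu)}+\calK(\mu)\bigr)=O\bigl(n\sqrt{\log d}/d\bigr).
\end{equation}

We also need the range $0<\lambda\le1/(2kd)$. For $v\notin A$, let $p$ be the probability that $v$ is uncovered under the Gibbs measure on $H-A$. Let $e_j$ be the maximum of $|p-x|$ over all $v$ and all $A$ with $|A|\le j$. By~\eqref{eq:rec}, $1/p-1$ is $\lambda$ times a sum of between $d-j$ and $d$ terms. Each term is a product of $k-1$ such probabilities with at most $j+k$ vertices deleted. Since $1/x-1=\lambda dx^{k-1}$ and $|p-x|\le|1/p-1/x|$,
\[
 e_j\le\lambda j+\lambda d(k-1)e_{j+k}\le\lambda j+\tfrac12e_{j+k}.
\]
Iterating gives $e_0\le2k\lambda$, so $\E_\mu|U|=nx+O(n\lambda)$ in this range.

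The derivative of $\log Z_H(\lambda)$ with respect to $\log\lambda$ is $(n-\E_\mu|U|)/k$. Differentiating~\eqref{eq:x} shows that the derivative of $-n\log x-\frac{k-1}kn(1-x)$ is $n(1-x)/k$. Both functions tend to zero as $\lambda\to0$. The range $\lambda\le1/(2kd)$ contributes $O(n/d)$ to their difference. The remaining range has length $O(\log d)$ in the variable $\log\lambda$, and there we use~\eqref{eq:mean}.
\end{proof}

\subsection{Fluctuations}\label{subsec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $W=(|U|-nx)/\sqrt{nx}$, and note that $nx\to\infty$ because $n>d$. Fix $t\in\mathbb R$ and put $\theta=t/\sqrt{nx}$. We show that $\log\E e^{tW}\to t^2/2$. This implies convergence in distribution and convergence of the variance.

\head{Upper bound.}
Fix $\gamma<1$ and take $r=\bar q$. By~\eqref{eq:central}, $\calE=o(1)$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:select}(ii) then give $\KL(\nu\|\mu)\ge\calK(\nu)-o(1)$ for all $\nu$. By the variational principle and $g''(1)=\gamma$,
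\[
 \log\E e^{tW}\le nx\,\sup_{u\ge0}\bigl(\theta(u-1)-g(u)\bigr)+o(1)=\frac{t^2}{2\gamma}+o(1).
\]
Letting $\gamma\to1$, we get $\limsup\log\E e^{tW}\le t^2/2$ for every $t$. Jensen's inequality, for small $t$ of either sign, now shows that $\E W\to0$.

\head{Lower bound.}
Let $N$ be the number of edges inside $U$, and put $Y=|M|-\lambda N$. Inserting an edge gives $\E[\lambda Nf(M)]=\E\sum_{e\in M}f(M-e)$ for any function $f$. Hence
\[
 \E[Yf]=\E\sum_{e\in M}\bigl(f(M)-f(M-e)\bigr).
\]
Taking $f=1$ and $f=|M|$ gives $\E Y=0$ and $\Cov(Y,|M|)=\E|M|=(1+o(1))n/k$. Taking $f=Y$ and using Theorem~\ref{thm:indep} gives
\[
 \E Y^2=\E|M|+\lambda^2\sum_{e\cap e'\ne\varnothing}\Prob(e\cup e'\subseteq U)=(1+o(1))\lambda^2nd^2x^{2k-1}=(1+o(1))\frac nx,
\]
where the sum is over ordered pairs of edges, possibly equal. By Cauchy--Schwarz, $\Var|U|=k^2\Var|M|\ge(1-o(1))nx$. This holds uniformly on compact intervals of activities.

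The second derivative of $\log\E e^{tW}$ in $t$ is $\Var|U|/(nx)$, with the variance taken at activity $\lambda e^{-k\theta}=(1+o(1))\lambda$. It is therefore at least $1-o(1)$. Integrating twice gives $\log\E e^{tW}\ge t\,\E W+t^2/2-o(1)=t^2/2-o(1)$.
\end{proof}

\subsection{Proofs of the applications}\label{subsec:appproofs}

\begin{proof}[Proof of Corollary~\ref{cor:latin}]
Regard each cell as a triple consisting of its row, column and symbol. This gives an $N$-regular linear $3$-uniform hypergraph on $3N$ vertices, whose matchings are the partial transversals, and $|U|=3(N-|T|)$. At $\lambda=1$, equation~\eqref{eq:x} gives $x=N^{-1/3}-\frac13N^{-2/3}+O(1/N)$ and
\[
 -\log x-\tfrac23(1-x)=\tfrac13(\log N-2)+N^{-1/3}-\tfrac16N^{-2/3}+O(1/N).
\]
The assertions now follow from Theorems~\ref{thm:indep}, \ref{thm:count} and~\ref{thm:clt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:designs}]
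In (i), the system is linear and regular of degree $(n-1)/(k-1)$, so Theorems~\ref{thm:indep} and~\ref{thm:clt} apply. In (ii), the triangles of $G$ form a $d$-regular linear $3$-uniform hypergraph on $E(G)$, and $|E(G)|\le N^2=o(d^{7/3})$.
\end{proof}

\section{Counterexamples at the threshold}\label{sec:construction}

We now prove Theorem~\ref{thm:main}(b), so $\lambda=1$. Put $\kappa=k-1$ and fix a small $\beta>0$. For a large integer $\ell$, let
\[
 D=\kappa^{2\lceil\log\ell\rceil},\qquad J=\kappa^{2\ell},\qquad b_i=\max\{1,\kappa^{2i}/D\}\quad(1\le i\le\ell).
\]
Choose $d$ divisible by $k(\kappa+(k-2)D)$ with $J=(1+o(1))\beta(dx)^2$. Then $\ell\asymp\log d$ and $\ell\le D\le\ell^{C}$. Let $Q=C_0d$, where $C_0$ is a large integer depending only on $k$.

The vertex set consists of classes $V_0,\dots,V_\ell,V_*$, with
\[
\begin{gathered}
 |V_0|=Q,\qquad |V_i|=(\kappa b_i+b_{i+1})Q\quad(1\le i<\ell),\\
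 |V_\ell|=(\kappa b_\ell+(k-2)J)Q,\qquad |V_*|=2JQ.
\end{gathered}
\]
Thus $n=O_k(JQ)\le C_k\beta d^{3-2/k}$, which is at most $cd^{3-2/k}$ when $\beta$ is small.

\subsection{The hypergraph}

\begin{lemma}\label{lem:build}
There is a $d$-regular linear $k$-uniform hypergraph on these classes with the following properties.
\begin{enumerate}[(i)]
\item For $1\le i\le\ell$, there are $db_iQ$ edges of \emph{type $i$}, with one vertex in $V_{i-1}$ and $\kappa$ vertices in $V_i$. The other $dJQ$ edges have \emph{type $*$}, with two vertices in $V_*$ and $k-2$ in $V_\ell$. Vertices of the same class lie in equally many edges of each type.
\item The class $V_*$ is partitioned into \emph{blocks} $Y\cup Y'$ with $|Y|=|Y'|=d$. Every edge meeting a block has one vertex in $Y$ and one in $Y'$, and every such pair lies in an edge.
\item If $\mathsf A$ is the adjacency matrix of the graph joining vertices that share an edge, then $\sum_{v\notin V_*}(\mathsf A^4)_{vv}=o(d^6x^3)$.
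\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:build}]
Split each class into \emph{cells}, each a copy of $\mathbb Z_Q$, and arrange the cells of $V_*$ in $J$ pairs. We first choose \emph{base edges}, which are $k$-tuples of cells with repetitions allowed. There are $db_i$ base edges of type $i$. For each pair of cells in $V_*$, there are $d$ base edges of type $*$ that begin with this pair.

Give every cell outside $V_*$ a set of $d$ stubs, divided between its edge types in the proportions required by (i). These numbers are integers by the choice of $d$, since $b_{i+1}/b_i\in\{1,\kappa^2\}$ and $J=Db_\ell$. For each class and type, assign the stubs to the corresponding positions of the base edges by a uniformly random bijection.

For a cell $S$, let $\mu_S$ be the maximum over cells $S'$ of the number of base edges that contain $S$ and $S'$ in distinct positions. Suppose that $S\subseteq V_i$ and $b_i\ge d^{0.9}$. For each type and each $S'$, the expected number of sets of $j=\lceil\sqrt d\rceil$ such base edges is at most $(Cd/b_i)^j/j!$. By a union bound, we may fix the base edges so that $\mu_S=O(\sqrt d)$ for all these cells. There are $O(d^{0.9}\ell)$ other cells outside $V_*$, and $\mu_S\le d$ for each of them. Thus
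\begin{equation}\label{eq:cells}
 \sum_{S\not\subseteq V_*}\mu_S=O(J\sqrt d+d^{1.9}\ell)=o(d^3x^3).
\end{equation}

Next, give each base edge $(S_1,\dots,S_k)$ shifts $s_1,\dots,s_k\in\mathbb Z_Q$, and replace it by the $Q$ edges $\{(S_1,y+s_1),\dots,(S_k,y+s_k)\}$, $y\in\mathbb Z_Q$. The resulting hypergraph is $d$-regular, $k$-uniform and linear under one condition: for every ordered pair of cells, the associated differences $s_p-s_{p'}$ are distinct, and nonzero if the two cells coincide.

For the $d$ base edges that begin with a given pair of cells of $V_*$, take $s_1=0$ and $s_2=0,C_0,\dots,(d-1)C_0$. This gives (ii), with the sides of the blocks being cosets of $C_0\mathbb Z_Q$. Choose all other shifts one at a time, uniformly among the values that preserve the condition. At each step $O_k(d)$ values are forbidden. So for large $C_0$, every value has conditional probability at most $2/Q$.

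Let $v$ lie in a cell $S$ outside $V_*$. A closed walk of length four from $v$ projects to a closed walk from $S$ along base edges, with total shift zero. There are $O(d^3\mu_S)$ closed base walks of length four from $S$, and $O(d^2)$ of them use at most two distinct base edges.

In any other such walk, at least two steps use a base edge that no other step uses. If one of these steps has an endpoint outside $V_*$, then the total shift involves a random shift with nonzero coefficient. Otherwise, the two middle steps join a pair of cells of $V_*$ along different base edges, and the first and last steps use the same base edge. The total shift then either involves a random shift with nonzero coefficient or is a nonzero constant. All coefficients have absolute value at most four. By considering the last random shift that occurs, we see that the total vanishes with probability $O(1/Q)$.

Hence $\E(\mathsf A^4)_{vv}=O(d^2\mu_S)$. Summing over $v$ and using~\eqref{eq:cells}, some choice of shifts satisfies (iii).
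\end{proof}

\subsection{The predicted marginals}

Define $z_v=(-\kappa)^{-i}$ on $V_i$ and $z_v=-\frac{k-2}2(-\kappa)^{-\ell}$ on $V_*$. Then $z(e)=0$ for every edge, so $z(V)=0$ by regularity. Since $\ell\le D$,
\[
 \sum_vz_v^2\asymp Q,\qquad |z(V_*)|=(k-2)Q\sqrt J,
\]
where the implicit constants depend only on $k$. Recall that $\sigma^2=1/(dx)$, and put
\[
 r_v=x\exp\bigl(tz_v-\tfrac14\sigma^2\one_{v\in V_*}\bigr).
\]
The sum $\sum_vz_vr_v$ has absolute value $\Theta_k(xQ\sqrt\beta)$ at $t=0$, and its derivative in $t$ is $\Theta_k(xQ)$ for $|t|\le1$. For small $\beta$, we can therefore choose $t$ with
\begin{equation}\label{eq:t}
 |t|\asymp\sqrt\beta,\qquad \sum_vz_v(x-r_v)=0.
\end{equation}
From now on, constants may depend on $\beta$.

We extend $r$ to a feasible vector. Set $F_0=0$ and
\[
 F_{i+1}=\sum_{v\in V_i}(x-r_v)-\kappa F_i\quad(0\le i<\ell),\qquad F_*=\frac12\sum_{v\in V_*}(x-r_v).
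\]
Obtain $(r_e)$ from $(\bar q_e)$ by spreading the additional mass $F_i$ equally over the edges of type $i$, for $i\in\{1,\dots,\ell,*\}$. By Lemma~\ref{lem:build}(i), the feasibility equations hold outside $V_\ell$. By induction,
\[
 (-\kappa)^{-i}F_{i+1}=\sum_{v\in V_0\cup\dots\cup V_i}z_v(x-r_v)=O(xQ).
\]
For $i=\ell-1$, this identity and~\eqref{eq:t} give $\kappa F_\ell+(k-2)F_*=\sum_{v\in V_\ell}(x-r_v)$, which is feasibility on $V_\ell$.

Moreover, $r_e/\bar q_e-1$ is $O(x\kappa^i/b_i)=o(1)$ on edges of type $i$, and $O(x/\sqrt J)$ on edges of type $*$. So $r$ is a reference vector, and
\begin{equation}\label{eq:flow}
 \sum_e\bar q_e\log^2(r_e/\bar q_e)\le CQx^2\Bigl(1+\sum_{i=1}^\ell\frac{\kappa^{2i}}{b_i}\Bigr)=O(Qx^2\ell D)=o(dx).
\end{equation}

\subsection{Verifying the prediction}

Let $\nu_1$ be selected using this $r$, and keep the notation of Section~\ref{sec:correlations}.

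\begin{lemma}\label{lem:source}
Let $h_e^*=\sigma^2/2$ for edges of type $*$, and $h_e^*=0$ for all other edges. Then
\[
 \frac1d\sum_e(h_e-h_e^*)^2=o(dx+\calE).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
Since $n=O(d^3x^2)$, we have $n\eps^2=O(1/x+dx^2)=o(dx)$.

\head{Vertices outside the blocks.}
For $w\notin V_*$, put $\tau_w=\max_u|\Sigma_{wu}|$. The entries of $P$ and $P^2$ are $O(1/d)$. So Lemma~\ref{lem:corr}(ii), used twice on the left and once on the right, gives $\Sigma=-P^2\Sigma P+O(\eps)$ off the diagonal. Row $w$ of $P^2$ has squared norm $O(d^{-4}(\mathsf A^4)_{ww})$, and each column of $P$ has squared norm $O(1/d)$. By Lemmas~\ref{lem:corr}(iii) and~\ref{lem:build}(iii),
\begin{equation}\label{eq:tau}
 \sum_{w\notin V_*}\tau_w^2\le\frac C{d^5x^2}\sum_{w\notin V_*}(\mathsf A^4)_{ww}+Cn\eps^2=o(dx).
\end{equation}

\head{Pairs inside a block.}
For $u\in V_*$, define
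\[
 \eps_u=\eps+\frac1d\sum_{w\in V_\ell}\mathsf A_{uw}\tau_w+\sigma^2\Bigl(x+\Bigl|\frac{q_u}x-1\Bigr|+\sum_{e\ni u}\Bigl|\omega_e-\frac1d\Bigr|\Bigr).
\]
On $V_*$ we have $r_u/x-1=O(\sigma^2)=O(x)$. On edges of type $*$ we have $|\omega_e-1/d|\le|q_e-r_e|+O(x/d)$. Also,
\[
 \sum_u(q_u-r_u)^2\le C\calE,\qquad d\sum_e(q_e-r_e)^2\le C\calE.
\]
Using~\eqref{eq:tau} and Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:epsu}
 \sum_{u\in V_*}\eps_u^2\le o(dx)+Cn\sigma^4x^2+C\sigma^4x^{-2}\calE=o(dx+\calE).
\end{equation}

Fix a block $Y\cup Y'$ and a vertex $v\in Y$. Let $\bar\eps$ be the average of $\eps_u$ over the block. Let $s$ and $s'$ be the averages of $\Sigma_{uv}$ over $u\in Y$ and over $u\in Y'$, respectively. By Lemmas~\ref{lem:corr}(ii) and~\ref{lem:build}(ii),
\begin{equation}\label{eq:opp}
 \Sigma_{uv}=-s+O(\eps_u)\quad\text{for }u\in Y',\qquad\text{and hence}\qquad s'=-s+O(\bar\eps).
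\end{equation}
Every matching satisfies $|U\cap Y|=|U\cap Y'|$. Taking covariances with $y_v$ gives
\[
 \sum_{u\in Y'}q_u\Sigma_{uv}-\sum_{u\in Y}q_u\Sigma_{uv}=1-q_v.
\]
Dividing by $dx$ yields $s'-s=\sigma^2+O(\eps_v+\bar\eps)$. Together with~\eqref{eq:opp}, this shows that
\[
 \Sigma_{uv}=\tfrac12\sigma^2+O(\eps_u+\eps_v+\bar\eps)\qquad(v\in Y,\ u\in Y').
\]

By Lemma~\ref{lem:corr}(i), $h_e$ is the sum of $\Sigma_{uv}$ over the pairs in $e$, up to $O(\eps)$. A pair containing a vertex $w\notin V_*$ contributes at most $\tau_w$ in absolute value. Each vertex lies in $d$ edges, so the lemma follows from~\eqref{eq:tau} and~\eqref{eq:epsu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Lemma~\ref{lem:energy} with $\alpha_v=-\log(r_v/x)$. Then $\zeta_v=0$ for every vertex. Since $z(e)=0$, we have $\alpha(e)=h_e^*$ for every edge. Lemma~\ref{lem:source} and~\eqref{eq:flow} give $\calE=o(dx+\calE)$, so $\calE=o(dx)$.

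Also, $\prod_{v\in e}r_v=x^ke^{-h_e^*}=(1+o(1))x^k$. By Proposition~\ref{prop:transfer}, $p_H(v)=(1+o(1))r_v$ for every vertex. In particular,
\[
 p_H(v)=(e^t+o(1))d^{-1/k}\ \text{ on }V_0,\qquad p_H(v)=(e^{-t/\kappa}+o(1))d^{-1/k}\ \text{ on }V_1.
\]
Both classes have at least $d$ vertices, and $|t|\asymp\sqrt\beta$ by~\eqref{eq:t}. This proves the theorem, with $\eta$ a small multiple of $\sqrt\beta$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} settles the range of Kahn's conjecture in terms of order and degree. We close with what our arguments leave open.

\head{The variance.}
We have not determined the range of the Kahn--Kim variance formula. The proof of Theorem~\ref{thm:clt} gives its lower bound for all $n=o(d^{3-2/k})$. The upper bound uses $\calE=o(1)$, which we prove only for $n=o(d^{2-1/k})$. In particular, it does not reach partial Latin squares, where $n\asymp d^2$.

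\begin{question}
Does $\Var|U|=(1+o(1))nx$ hold whenever $n=o(d^{3-2/k})$?
\end{question}

\head{Order and codegrees.}
The assumption $n\le d^K$ was used for the union bounds and the choice of scales in Section~\ref{sec:indep}, and we do not know whether Theorem~\ref{thm:count} needs it. We treated only linear hypergraphs, whereas~\cite{LeeStats} proves~\eqref{eq:lee} for a wider class. The examples in~\cite[Appendix~A]{LeeStats} show that any extension of Theorem~\ref{thm:main}(a) must restrict the codegrees.

\end{document}
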